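\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bE}{\overline E}
\newcommand{\tY}{\widetilde Y}
\newcommand{\lC}{\lambda_{\mathbb C}}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\title{Enriques surfaces of small entropy in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

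\begin{document}

\begin{abstract}
The smallest dynamical degree greater than $1$ on a complex Enriques surface is $1.58234\ldots$, while in characteristic $2$ it is Lehmer's number $1.17628\ldots$. We show that exactly twelve dynamical degrees between $1$ and the complex minimum occur in characteristic $2$. We realize them on four explicit surfaces and determine, for each value, the type of the canonical cover. We also show that some elements of the Weyl group of $\mathrm E_{10}$ are not induced by an automorphism of an Enriques surface in any characteristic, which answers a question of Martin, Mezzedimi and Veniani.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Small dynamical degrees}
Let $\sigma$ be an automorphism of an Enriques surface $X$ over an algebraically closed field $k$. Its \emph{dynamical degree} $\lambda(\sigma)$ is the spectral radius of $\sigma^*$ on $\Num(X)\cong \mathrm E_{10}$, and its entropy is $\log\lambda(\sigma)$. If $\lambda(\sigma)>1$, it is a Salem number of degree at most $10$, where we allow degree $2$. We name Salem numbers by their first five decimals.

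Over the complex numbers, Oguiso \cite{Oguiso} and Matsumoto--Ohashi--Rams \cite{MOR} gave lower bounds for $\lambda(\sigma)>1$. Oguiso and Yu \cite{OY} proved that the minimum is the largest root $\lC=1.58234$ of $x^6-x^4-2x^3-x^2+1$. Martin, Mezzedimi and Veniani \cite{MMV} found that this bound fails in characteristic $2$. They proved that Lehmer's number $1.17628$ occurs on exactly one Enriques surface $X^\dagger$, and that this surface has characteristic $2$. They also asked whether every element of the Weyl group of $\mathrm E_{10}$ comes from an Enriques surface in some characteristic \cite[\S1.4]{MMV}.

\subsection{Results}
We determine the whole spectrum below $\lC$ in characteristic $2$.

\begin{theorem}\label{thm:spectrum}
Let $\operatorname{char}(k)=2$. A number $\lambda$ with $1<\lambda<\lC$ is the dynamical degree of an automorphism of an Enriques surface over $k$ if and only if it is one of
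\[
\begin{gathered}
1.17628,\quad 1.21639,\quad 1.28063,\quad 1.29348,\quad 1.35999,\quad 1.38363,\\
1.40126,\quad 1.47960,\quad 1.52306,\quad 1.53292,\quad 1.54719,\quad 1.55603.
\end{gathered}
\]
\end{theorem}

\begin{theorem}\label{thm:surfaces}
Let $\operatorname{char}(k)=2$, let $X$ be an Enriques surface with an automorphism of dynamical degree $\lambda$, and let $Y$ be its canonical cover.
\begin{enumerate}
\item If $\lambda\in\{1.17628,\,1.21639,\,1.29348,\,1.38363,\,1.47960\}$, then $X\cong X^\dagger$.
\item If $\lambda\in\{1.28063,\,1.35999,\,1.52306,\,1.54719\}$, then $X$ is supersingular, and $Y$ is a K3 surface of Artin invariant $4$ with one singular point, of type $D_{12}^0$.
\item If $\lambda\in\{1.40126,\,1.53292\}$, then $X$ is supersingular, and $Y$ is a K3 surface of Artin invariant $2$ with singularities $3D_4^0$.
\item If $\lambda=1.55603$, then $Y$ is not normal.
\end{enumerate}
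\end{theorem}

\begin{corollary}\label{cor:all}
Let the characteristic be arbitrary.
\begin{enumerate}
\item The four smallest dynamical degrees greater than $1$ on Enriques surfaces are $1.17628$, $1.21639$, $1.28063$ and $1.29348$. They occur only in characteristic $2$.
\item The Weyl group of $\mathrm E_{10}$ contains elements of spectral radius $1.26123$ and $1.43100$. None of them is induced by an automorphism of an Enriques surface.
\end{enumerate}
\end{corollary}

There are $23$ Salem numbers of degree at most $10$ below $\lC$ \cite[Appendix]{MOR}. Five of them are excluded by lattice theory in Section~\ref{sec:lattices}, and the others appear in Table~\ref{table}. There $P$ is the minimal polynomial, and $\Phi_m$ is the $m$-th cyclotomic polynomial. We write $f_{17}$ for either irreducible factor of $\Phi_{17}$ over $\F_2$, and $f_{31}$ for any reciprocal factor of degree $10$ of $\Phi_{31}$ over $\F_2$.

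\begin{table}[ht]
\begin{tabular}{cclcc}
$\lambda$ & $\deg P$ & first half of the coefficients & $P \bmod 2$ & realized on\\ \hline
1.17628&10&$1,1,0,-1,-1,-1$&$f_{31}$&$X^\dagger$\\
1.21639&10&$1,0,0,0,-1,-1$&$f_{31}$&$X^\dagger$\\
1.26123&10&$1,0,-1,0,0,-1$&$\Phi_3f_{17}$&none\\
1.28063&8&$1,0,0,-1,-1$&$f_{17}$&$X_{17}$\\
1.29348&10&$1,0,-1,-1,0,1$&$f_{31}$&$X^\dagger$\\
1.35098&10&$1,-1,0,0,-1,1$&$\Phi_3^2\Phi_7$&none\\
1.35999&8&$1,-1,1,-2,1$&$f_{17}$&$X_{17}$\\
1.38363&10&$1,-1,0,-1,1,-1$&$f_{31}$&$X^\dagger$\\
1.40126&6&$1,0,-1,-1$&$\Phi_3\Phi_5$&$X_{15}$\\
1.42500&8&$1,-1,0,-1,1$&$\Phi_{15}$&none\\
1.43100&10&$1,-1,-1,1,0,-1$&$\Phi_3f_{17}$&none\\
1.45798&8&$1,0,-1,-1,0$&$\Phi_1^2\Phi_9$&none\\
1.47960&10&$1,0,-2,-2,1,3$&$f_{31}$&$X^\dagger$\\
1.50613&6&$1,-1,0,-1$&$\Phi_3^3$&none\\
1.52306&8&$1,-1,-1,0,1$&$f_{17}$&$X_{17}$\\
1.53292&10&$1,-1,-1,0,0,1$&$\Phi_5\Phi_9$&$X_{15}$\\
1.54719&8&$1,-2,2,-3,3$&$f_{17}$&$X_{17}$\\
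1.55603&6&$1,-1,-1,1$&$\Phi_7$&$X_{21}$
\end{tabular}
\medskip
\caption{The candidates below $\lC$, in characteristic $2$.}\label{table}
\end{table}

\subsection{Strategy of proof}
By a theorem of Brandhorst, Martin and Schnieders \cite{BMS}, whether an isometry is realized on $X$ depends only on its class modulo $2$ and on a positivity condition. We verify positivity by viewing the intersection numbers along the orbit of a root as moments of a probability measure. In Section~\ref{sec:covers} we determine the possible classes modulo $2$ from the action of an automorphism at the singular points of the canonical cover.

In Section~\ref{sec:existence} we construct the surfaces. The values on $X^\dagger$ follow quickly from \cite{MMV}. The surfaces $X_{15}$ and $X_{17}$ come from a rational recurrence of order three, and $X_{21}$ is an inseparable double octic. Section~\ref{sec:nonexistence} excludes the other six numbers. We do not use the crystalline Torelli theorem, which is not known in full in characteristic $2$ (see \cite[\S1]{BMS}).

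\subsection{Further questions}
We prove uniqueness of the surface only in Theorem~\ref{thm:surfaces}(1). In odd characteristic, we exclude only those rows of Table~\ref{table} that involve $f_{17}$ or $f_{31}$.

\begin{question}
Are $X_{17}$, $X_{15}$ and $X_{21}$ the only Enriques surfaces realizing $1.28063$, $1.53292$ and $1.55603$, respectively?
\end{question}

\section{Lattices}\label{sec:lattices}

Let $E=\mathrm E_{10}$, and let $W_E$ be its Weyl group, the group of isometries preserving the positive cone. A \emph{root} is a vector of square $-2$, and $L^\sharp=L^*/L$ denotes the discriminant group of a lattice $L$. The space $\bE=E/2E$ carries the quadratic form $q(y)=y^2/2$, and the reduction $W_E\to \mathrm O(\bE)$, $g\mapsto\bar g$, is surjective \cite{BP}. Elements of odd order in $\mathrm O(\bE)$ with the same characteristic polynomial are conjugate. For an $\F_2$-vector space $V$ with an automorphism and for odd $m$, we write $V_m$ for the summand killed by a power of $\Phi_m$.

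Let $g\in W_E$ have spectral radius $\lambda>1$, with minimal polynomial $P(x)=x^{\deg P/2}Q(t)$, where $t=x+x^{-1}$. Put $S=\ker P(g)$ and $C=S^\perp$, so that $C$ is negative definite. We use three known facts.
\begin{itemize}
\item[(F1)] If the characteristic polynomial $F$ of $g$ is separable, then $|F(1)|$ and $|F(-1)|$ are squares \cite[Theorem 6.1]{GM}.
\item[(F2)] A Salem polynomial $P$ of degree $10$ such that $|P(\pm1)|$ are squares is the characteristic polynomial of an element of $W_E$ \cite[Theorem A]{BT}.
\item[(F3)] For $0\ne a\in\Z[t]$, let $S(a)$ be $O=\Z[x]/(P)$ with the form $-\Tr(ay\bar z/Q'(t))$, where $\bar x=x^{-1}$. This is an even lattice with the isometry $x$, and $S(a)^\sharp\cong O/(a(x^2-1))$. It is hyperbolic if and only if $a/Q'$ is positive at the roots of $Q$ in $(-2,2)$ \cite{GM,McMullen}.
\end{itemize}
The five numbers missing from Table~\ref{table} are $1.23039$, $1.33731$, $1.44842$, $1.47235$ and $1.51386$. They have degree $10$ and $|P(1)P(-1)|=5,5,17,2\cdot 2,5$, so (F1) excludes them.

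Let $\theta_\pm$ be eigenvectors of $g$ for $\lambda^{\pm1}$ on the boundary of the positive cone. We call $y\in E$ \emph{separating} if $(y\cdot\theta_+)(y\cdot\theta_-)<0$. If $g=\sigma^*$, then $\theta_\pm$ are nef, so neither a separating vector nor its negative is effective.

For an Enriques surface $X$, let $W(X)$ be the group generated by the reflections in $(-2)$-curves. Let $\cR_X$ be the union of the $W(X)$-orbits of these curves, and let $\Delta_X$ be its image in $\bE$. By \cite[Theorem 3.4]{BMS}, the group $\Gamma_X=W(X)\rtimes\Aut(X)^*$ contains the kernel of $W_E\to\mathrm O(\bE)$. This gives the following form of McMullen's positivity criterion \cite{McMullen} (see also \cite{OY}).

\begin{lemma}\label{lem:realize}
Assume that $\bar g\in\overline\Gamma_X$, that no separating root has class in $\Delta_X$, and that some $g$-invariant $c\in C$ is orthogonal to no root of $C$ with class in $\Delta_X$. Then a conjugate of $g$ is induced by an automorphism of $X$.
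\end{lemma}
\begin{proof}
We have $g\in\Gamma_X$. No mirror of $\cR_X$ crosses the open cone spanned by $\theta_\pm$, and the mirrors containing it belong to roots of $C$. For $\theta$ in this cone and small $\epsilon>0$, the vectors $\theta+\epsilon c$ and $g\theta+\epsilon c$ therefore lie in one chamber. Thus a $W(X)$-conjugate of $g$ preserves the nef cone, and so lies in $\Aut(X)^*$.
\end{proof}

Let $r$ be a separating root and put $c_j=-r\cdot g^jr$. Every non-zero component of $r$ in an eigenspace of $g+g^{-1}$ has negative square. Hence
\[
c_j=\int (x^j+x^{-j})\,d\mu(t)
\]
for a probability measure $\mu$ on the spectrum of $g+g^{-1}$. By Galois conjugation, $\mu$ has positive mass at each root of $Q$. It follows that
\begin{equation}\label{eq:moments}
-2<c_j<\lambda^j+\lambda^{-j},\qquad c_{2j}+2>c_j^2\qquad(j\ge1).
\end{equation}
In particular, if $\lambda<1.6$ and $c_1,c_2$ are even, then $c_1=0$ and $c_2\in\{0,2\}$.

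\begin{lemma}\label{lem:moments}
Let $r$ be a separating root. If $g^j\bar r=\bar r$ with $j\geq 1$, then $\lambda^j>1+\sqrt2$. If $\Phi_3(g)\bar r=0$, then $\lambda>(1+\sqrt5)/2$.
\end{lemma}
\begin{proof}
Squares of vectors in $2E$ are divisible by $8$. In the first case this gives $c_j\equiv c_{2j}\equiv2\pmod4$, so $c_{2j}\ge6$ by \eqref{eq:moments}. In the second case $c_1$ is odd and $8\mid 6+4c_1+2c_2$. Hence $c_2\equiv3\pmod 4$, and $c_2\geq3$. Now apply the upper bound in \eqref{eq:moments}.
\end{proof}

The next lemma produces separating vectors. Its argument on norms of units is the one used for Lehmer's polynomial in \cite[\S3]{MMV}.

\begin{lemma}\label{lem:sextic}
Let $\lambda\in\{1.40126,\,1.50613,\,1.55603\}$. Then $S\cong S(a)$ for some $a$. Let $b\in\Z[t]$ be a monic quadratic polynomial whose roots interlace those of $Q$. If $(mb)=(ay\bar y)$ for an integer $m>0$ and some $y\in O$, then there is a separating vector $s\in O^\times y$ with
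\[
-s\cdot g^js=m\Tr_{\Q(t)/\Q}\big((x^j+x^{-j})\,b/Q'\big).
\]
In particular, $s^2=-2m$.
\end{lemma}
\begin{proof}
The polynomials $Q$ are $t^3-4t-1$, $t^3-t^2-3t+1$ and $t^3-t^2-4t+3$, of discriminants $229$, $148$ and $257$. The element $t^2-4$ is a unit, except in the second case, where it is a prime over $5$. So $O$ is the maximal order. Its Minkowski bound is less than $6$, $9$ and $7$, respectively. Factoring $P$ modulo small primes shows that every prime ideal below the bound is generated by $t+1$ or $x+1$. Thus $O$ is a principal ideal domain, and $S\cong S(a)$, with $a$ integral because $S$ is even.

By interlacing, $b/Q'$ is totally positive. The unit $u=mb/(ay\bar y)$ is therefore positive at the real places ramified in $\Q(x)/\Q(t)$. At most one finite place ramifies, so $u$ is a norm by the product formula and Hasse's theorem. By Hilbert 90 for ideals and class number one, $u$ is the norm of a unit $v$. Take $s=vy$.
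\end{proof}

\section{Canonical covers}\label{sec:covers}

In this section $\operatorname{char}(k)=2$, and $X$ is classical or supersingular. Its canonical cover $\pi\colon Y\to X$ is the quotient by a vector field $\partial$ without fixed points, with $\partial^2=\partial$ or $\partial^2=0$, respectively. Let $\tY$ be the minimal resolution of the normalization of $Y$. By \cite[Theorems 1.2 and 1.4]{Matsumoto} and \cite[\S\S2--3]{ESB}, there are three cases.
\begin{itemize}
\item[(R)] $Y$ is normal and $\tY$ is a supersingular K3 surface. If $X$ is classical, the singularities are $12A_1$, $8A_1+D_4^0$, $6A_1+D_6^0$ or $5A_1+E_7^0$. If $X$ is supersingular, they are $12A_1$, $3D_4^0$, $D_4^0+D_8^0$, $D_4^0+E_8^0$ or $D_{12}^0$. In the case $12A_1$, exactly one Enriques quotient of $Y$ is supersingular.
\item[(E)] $Y$ has a single singular point, of type $z^2=x^3+y^7$, and $\tY$ is rational. The exceptional divisor is a cuspidal anticanonical curve $D$ with $D^2=-1$.
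\item[(N)] $Y$ is not normal and $\tY$ is rational. The normalization has singularities $4A_1$ or $D_4^0$, and $D=\pi^*A$ is anticanonical. The \emph{conductrix} $A$ is an effective divisor with $A^2=-2$, supported on a chain or a tree $T_{p,q,r}$ of $(-2)$-curves.
\end{itemize}

Let $N=\Pic(\tY)$, $L=\pi^*E\cong E(2)$ and $M=L^\perp$. The exceptional curves span a sublattice $M_0$ of finite index in $M$. For $y\in E$ we put $y'=\frac12\pi^*y$. This identifies $\bE$ with $L^\sharp$, and each element of $N$ has the form $y'+d$ with $d\in M^*$.

Let $\sigma\in\Aut(X)$, let $g=\sigma^*$, and let $\tau$ be the lift of $\sigma$. Pullback by $\tau$ multiplies $\partial$ by a scalar $\alpha$, and it acts on $H^2(Y,\cO_Y)$ by a scalar $\chi$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item If $X$ is classical, then $\alpha=1$. If $X$ is supersingular, then $\sigma$ acts on $H^2(X,\cO_X)$ by $\alpha^{-2}$, and $\chi=\alpha^{-3}$.
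\item If $Y$ has exactly $m$ isolated singular points of type $D_{2n}^0$ (or $A_1$, with $n=1$), then $\alpha^m=\chi^{m(2n-1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In the classical case $\partial^2=\partial$ forces $\alpha=1$. In the supersingular case, $\partial$ gives an equivariant exact sequence
\[
0\to\cO_X\to\pi_*\cO_Y\to\cO_X\otimes(k\partial)^\vee\to0.
\]
As $H^1(\cO_Y)=0$, the eigenvalues on $H^1(\cO_X)$, $H^2(\cO_X)$, $H^2(\cO_Y)$ are $\alpha^{-1},\alpha^{-2},\alpha^{-3}$.

(2) Treating each orbit with a power of $\tau$, it suffices to show $\alpha=\chi^{2n-1}$ at a fixed point. The local equation is $z^2=f$, with $f=xy$ or $f=x^2y+xy^n$. Every derivation maps $x,y$ into the maximal ideal, so $\partial z$ is a unit. Hence the linear part of $\tau^*$ acts on $\langle x,y\rangle$ by a matrix $\gamma$, and on the quotient by $c=\alpha^{-1}$. The equation is multiplied by a unit with value $c^2$, and the dualizing form by $\delta=\chi^{-1}$. By the residue formula, $\det\gamma=c\delta$.

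If $n=1$, then $\det\gamma=c^2$, so $c=\delta$. If $n\ge2$, then $\gamma$ multiplies the cubic part of $f$ by $c^2$. For $n=2$, taking discriminants gives $(\det\gamma)^6=c^8$, so $c=\delta^3$.

For $n\ge3$, we get $\gamma=\operatorname{diag}(\gamma_1,\gamma_2)$ with $\gamma_1^2\gamma_2=c^2$. Thus $\gamma_1=c/\delta$ and $\gamma_2=\delta^2$. Since squaring is injective on $k$, we may replace $\tau$ by $\tau^2$. Then $\tau$ fixes three points, hence all points, of the central exceptional curve $e_0$. Let $e_1,\dots,e_{2n-3}$ be the long arm. The two cotangent eigenvalues at each node have product $\delta$, so the coordinate on $e_j$ vanishing on $e_{j-1}$ has eigenvalue $\delta^j$. The first blow-up extracts $e_{2n-4}$, on which this coordinate is $x/y$. Hence $\gamma_1/\gamma_2=\delta^{2n-4}$, and $c=\delta^{2n-1}$.
\end{proof}

\begin{lemma}\label{lem:curves}
Let $R$ be a $(-2)$-curve and let $\widehat R$ be its pullback to the normalization of $Y$. Put $A=0$ if $Y$ is normal.
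\begin{enumerate}
\item If $R\not\subseteq A$ or $R\cdot A\geq0$, then $\widehat R$ is non-reduced.
\item If $\widehat R$ is non-reduced, then $R'+d\in N$ for some $d\in M^*$ which is non-zero exactly when $\widehat R$ contains a singular point of the normalization. In cases \textup{(R)} and \textup{(N)}, we have $d^2=R\cdot A-1$. In particular $R\cdot A\le1$.
\item If $\widehat R$ is reduced and $R\cdot A=-1$, then $\widehat R$ lies in the smooth locus.
\end{enumerate}
\end{lemma}
\begin{proof}
The torsor $\pi$ is trivial over $R\cong\PP^1$, so $\widehat R$ is non-reduced if $R\not\subseteq A$. If $\widehat R$ is reduced, it is an integral Cartier divisor of arithmetic genus $-1-R\cdot A$. This proves (1) and (3). In (2), take for $R'+d$ the strict transform of $\widehat R_{\rm red}$, a smooth rational curve, and apply adjunction.
\end{proof}

In case (R), the lattice $L$ is primitive in $N$. If the singularities are $12A_1$, then $M$ is generated by $M_0$ and half the sum of the exceptional curves \cite[\S6]{EHS}. Note also that $M^\sharp$ is always a subquotient of the permutation module $\F_2^{12}$ on the exceptional curves.

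\begin{proposition}\label{prop:R}
In case \textup{(R)}, the following hold.
\begin{enumerate}
\item The order of $\chi$ is $1$, $5$ or $17$. Order $17$ occurs only for $D_{12}^0$. Order $5$ occurs only for $3D_4^0$, $D_4^0+D_8^0$, $D_4^0+E_8^0$ or $5A_1+E_7^0$. If $\alpha$ has order $15$, then $\tau$ cyclically permutes three points of type $D_4^0$.
\item The action of $\tau$ on $N^\sharp$ is semisimple, with eigenvalues conjugate to $\chi$ over $\F_2$.
\item For odd $m\neq\operatorname{ord}(\chi)$, the overlattice $N$ defines an equivariant isometry $\bE_m\cong M^\sharp_m$.
\item A root $r$ lies in $\cR_X$ if and only if $r'+d\in N$ for some $d\in M^*$ with $d^2=-1$. This depends only on $\bar r$, and it implies that $r$ or $-r$ is effective.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $X$ is supersingular, Lemma~\ref{lem:local} gives $\alpha^{m(3n-1)}=1$. So $\alpha^3=1$ for $12A_1$, $\alpha^{15}=1$ for $3D_4^0$, and $\alpha^{17}=1$ for $D_{12}^0$. Likewise, $\alpha^5=1$ whenever a point of type $D_4^0$ is fixed. For $12A_1$ we may always pass to the unique supersingular quotient, so $\chi=1$. In the other three classical cases, the lemma gives $\chi^8=1$, $\chi^6=\chi^5=1$, and $\chi^5=1$, respectively.

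(2) We recall an argument of Ogus and Nygaard \cite{Ogus,Nygaard}, which is valid in characteristic~$2$. Let $H=H^2_{\rm cris}(\tY/W(k))$, and let $\phi$ be Frobenius divided by $2$. Then $H/(H\cap\phi^{-1}H)\cong H^2(\cO_{\tY})$ by \cite[Theorem 8.26]{BO}, and $H^{\phi=1}=N\otimes\Z_2$ by \cite[II.5]{Illusie}. Thus $V=H/(N\otimes W(k))$ is a Lagrangian subspace of $N^\sharp\otimes k$ with no non-zero $\phi$-stable subspace, and $V\cap\phi^{-1}V$ is a hyperplane in $V$. Let $n=\dim V$. The intersection $V\cap\dots\cap\phi^{1-n}V$ is a $\tau$-stable line $kv$. The vectors $v,\dots,\phi^{n-1}v$ form a basis of $V$, and $v\cdot\phi^nv\ne0$. Hence $v,\dots,\phi^{2n-1}v$ is a basis of eigenvectors of $N^\sharp\otimes k$. The eigenvalue on $\phi^{n-1}v$ is $\chi$.

(3) By (2), the summand of $N\otimes\Z_2$ belonging to $\Phi_m$ is unimodular.

(4) Let $\cR'$ be the set of roots satisfying the condition. It contains the $(-2)$-curves by Lemma~\ref{lem:curves}. It is stable under its own reflections, since the product of the reflections in $r'\pm d$ extends the reflection in $r$ to $N$. By Riemann--Roch, $r'+d$ or its negative is effective, and so is $r$ or $-r$. Thus no mirror of $\cR'$ meets the ample cone, and $\cR'=\cR_X$.
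\end{proof}

In cases (E) and (N), the lattice $N$ is unimodular. The subspace
\[
I=\{\bar y\in\bE: y'\in N\}
\]
satisfies $I\subseteq I^\perp$ and $I^\perp/I\cong M^\sharp$. Since $D$ is anticanonical, $h^0(\cO_D)=h^1(\cO_D)=1$. Its support is a tree of unibranch rational curves, so $\Pic^0(D)\cong k$. As in \cite{Harbourne,MMV}, we consider the restriction map
\[
\varphi\colon N_D\to\Pic^0(D),
\]
where $N_D\subseteq N$ is the orthogonal complement of the components of $D$. We have $\varphi\circ\tau^*=\chi\varphi$, because $H^1(\cO_D)$ is dual to $H^0(K_{\tY}+D)$. Moreover,
\begin{equation}\label{eq:RR}
v\in N_D,\quad v^2=-2,\quad\varphi(v)=0\quad\Longrightarrow\quad v\text{ or }-v\text{ is effective}.
\end{equation}
Indeed, if $h^0(v)=0$, then $h^1(-v)=h^1(v-D)>0$ and $h^2(-v)=0$, so $h^0(-v)>0$ by Riemann--Roch.

\begin{proposition}\label{prop:E}
In case \textup{(E)}, the surface $X$ has no $(-2)$-curves, $\chi^{31}=1$, and the characteristic polynomial of $\bar g$ is $\Phi_1^{10}$ or $f_{31}$.
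\end{proposition}
\begin{proof}
Here $N=N_D\oplus\Z D$, with $N_D$ even, and $N_D/L=I=I^\perp$. A $(-2)$-curve $R$ would give $R'\in N_D$ of square $-1$. So there is none, and effective classes have non-negative square. The form $q$ vanishes on $I$. Every non-zero $\bar y\in I$ therefore has a representative with $y^2=-4$, and then $\varphi(y')\neq0$ by \eqref{eq:RR}. As $\varphi(L)=0$, the map $\varphi$ embeds $I$ in $k$. So $I\cong\F_2^5$ is a vector space over $\F_2(\chi)$, on which $g$ acts as $\chi$. Finally, $\bE/I$ is dual to $I$.
\end{proof}

\begin{proposition}\label{prop:N}
In case \textup{(N)}, the following hold.
\begin{enumerate}
\item We have $\dim I=4$, and $q(y)=y\cdot A$ on $I$. In particular, each of $\Phi_5$, $\Phi_9$, $f_{17}$ has even multiplicity in the characteristic polynomial of $\bar g$.
\item If $\lambda(\sigma)>1$, the components of $A$ form a Dynkin diagram in $C$, and $\varphi(L\cap N_D)=0$.
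\item If $A$ is irreducible, then $I$ is not orthogonal to $A$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The lattice $M$ is an even overlattice of $4A_1$ or $D_4$, and the bilinear form on $M^\sharp\cong I^\perp/I$ is alternating. So $M\cong D_4$ and $\dim I=4$. The formula for $q$ holds since $K_{\tY}$ is characteristic. The three polynomials are irreducible over $\F_2$, reciprocal, and of degree greater than $\dim I^\perp/I$, which gives the last claim.

(2) The components of $A$ are permuted by $g$, so they lie in $C$. Hence $H^1(\cO_A)=0$, and line bundles of multidegree zero on $A$ are trivial.

(3) A $(-2)$-curve $R$ with $R\cdot A=1$ has $\bar R\in I$ by Lemma~\ref{lem:curves}. Suppose that there is none, so that all $(-2)$-curves other than $A$ are disjoint from $A$. Among the effective isotropic classes $F$ with $F\cdot A=1$, one of least degree is nef. Then $\pi^*F$ is nef of square $0$ and canonical degree $-2$, so it defines a ruling of $\tY$. The components of its fibers span $(\pi^*F)^\perp$ over $\Q$. Hence the genus one fibration $|2F|$ has a reducible fiber. One of its components meets $A$, a contradiction.
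\end{proof}

\section{Existence}\label{sec:existence}

We keep the assumption $\operatorname{char}(k)=2$. Ordinary Enriques surfaces play no role below $\lC$. Their automorphisms lift to characteristic $0$ \cite[\S3]{MMV}, where the bound of \cite{OY} applies.

\begin{proposition}\label{prop:31}
Each of the five numbers with $P\equiv f_{31}$ in Table~\ref{table} is realized on $X^\dagger$ and on no other Enriques surface over $k$.
\end{proposition}
\begin{proof}
Suppose that $X$ realizes one of them. Propositions~\ref{prop:R}(3) and~\ref{prop:N}(2) put us in case (E), so $\Delta_X=\emptyset$. The group $\overline\Gamma_X$ contains a subgroup of order $31$, which is a Sylow subgroup of $\mathrm O(\bE)$. By (F2) and Lemma~\ref{lem:realize}, $X$ realizes all five numbers. The claim now follows from the existence and uniqueness of $X^\dagger$ \cite{MMV}.
\end{proof}

\subsection{A recurrence}
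Fix $\varepsilon\in k^\times$. Put $\kappa_i=\varepsilon^{-3i}$ for $0\le i\le3$, and $\kappa=\sum\kappa_i$. On $k(z_0,\dots,z_3)$, consider the derivations $\partial=\sum\partial_i$ and $\delta=\sum\kappa_iz_i^2\partial_i$. In the following formulas, $\{i,j,m,l\}=\{0,1,2,3\}$. Choose scalars $a_i,h_i,c,d$ with $\sum a_i=\sum\kappa_ih_i=0$, and set
\[
G=d+\sum_ia_iz_i+\sum_{i<j}(h_m+h_l)z_iz_j+c\sum_{i<j<m}z_iz_jz_m .
\]
Then $\partial G=0$. So $G=(\partial B_l)z_l+B_l$, where $B_l=G|_{z_l=0}$. Put $H_l=\delta(B_l\,\partial B_l)+\kappa_lB_l^2$, and
\[
b=cd+\sum a_ih_i,\qquad p_{ij}=\kappa_ia_j+\kappa_ja_i,\qquad\Theta_l=\sum_{i\ne l}(\kappa_jz_j^2+\kappa_mz_m^2)z_i .
\]
If $B=u_0+u_1z_i+u_2z_j+u_3z_iz_j$, with coefficients free of $z_i$ and $z_j$, then $\partial_i(B\,\partial_jB)=u_1u_2+u_0u_3$. Expanding with this identity gives
\begin{equation}\label{eq:H}
H_l=b\,\Theta_l+\kappa_ld^2+\sum_{i\neq l}q_i^lz_i^2+\sum_{i<j;\ i,j\ne l}q^l_{ij}z_i^2z_j^2+\kappa c^2\prod_{i\ne l}z_i^2,
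\end{equation}
where
\[
q_i^l=a_ip_{il}+\kappa_id(h_j+h_m),\qquad q_{ij}^l=c\,p_{ij}+\kappa h_m(h_m+h_l).
\]

\begin{lemma}\label{lem:shift}
Assume that $bc\kappa\ne0$ and that
\begin{equation}\label{eq:shift}
\varepsilon^{15}d^2=d^2,\qquad q^0_{i+1}=\varepsilon^{-4}q_i^3,\qquad q^0_{i+1,j+1}=\varepsilon^{-2}q^3_{ij}\qquad(i,j\le2).
\end{equation}
Then $H_3=0$ defines a normal surface $Z\subset(\PP^1)^3$ of degree $(2,2,2)$ on which $\partial$ has no fixed points. Its singular locus is its intersection with the curve $\ell\colon\kappa_0z_0^2=\kappa_1z_1^2=\kappa_2z_2^2$. The formula
\[
\tau(z_0,z_1,z_2)=(\varepsilon z_1,\ \varepsilon z_2,\ \varepsilon B_3/\partial B_3)
\]
defines a birational transformation of $Z$ which multiplies $\partial$ by $\varepsilon^{-1}$.
\end{lemma}
\begin{proof}
The polynomial $H_3-b\,\Theta_3$ is a square, so the partial derivatives of $H_3$ cut out $\ell$ in every chart. The point $(\infty,\infty,\infty)\in\ell$ is the only zero of $\partial$, and it does not lie on $Z$. Thus $Z$ is normal and irreducible. Both $\partial$ and $\delta$ kill $H_3$.

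In $k(Z)$, put $z_3=B_3/\partial B_3$. Then $G=0$ and $\partial z_3=1$, while $H_3=0$ says that $\delta z_3=\kappa_3z_3^2$. Substituting $B_0=z_0\,\partial B_0$ into the definition of $H_0$ gives $H_0(z_1,z_2,z_3)=0$. By \eqref{eq:H} and \eqref{eq:shift}, we have $H_3(\varepsilon z_1,\varepsilon z_2,\varepsilon z_3)=\varepsilon^6H_0(z_1,z_2,z_3)$. So $\tau$ maps $Z$ dominantly to itself. In particular, the non-zero multilinear polynomial $\partial B_0$ does not vanish at $(z_1,z_2,z_3)$. Hence $z_0=B_0/\partial B_0$, and $\tau$ is birational. The last claim follows from $\partial z_i=1$.
\end{proof}

\begin{proposition}\label{prop:models}
There are supersingular Enriques surfaces $X_{15}$ and $X_{17}$, in case \textup{(R)}, with automorphisms for which $\alpha$ has order $15$ and $17$, respectively.
\end{proposition}
\begin{proof}
For $X_{15}$, let $\varepsilon$ have order $15$, and take $a_i=h_i=0$ and $c=d=1$. Then
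\[
Z\colon\ \Theta_3+\varepsilon^6+\varepsilon^3z_0^2z_1^2z_2^2=0,\qquad z_3=\frac{1+z_0z_1z_2}{z_0z_1+z_0z_2+z_1z_2},
\]
and Lemma~\ref{lem:shift} applies. The restriction of $H_3$ to $\ell$ is the square of a cubic with simple roots. In coordinates $u$ centered at a singular point, the equation is $\Theta_3(u)+v(u)^2$, and the linear part $v_1$ of $v$ does not vanish in the direction of $\ell$. This direction is the only singular point of the plane cubic $\Theta_3=0$. So either the line $v_1=0$ meets the cubic in two or three distinct points, or it is an inflectional tangent at a smooth point. The singularity is accordingly of type $D_n$ or $E_6$ \cite[\S24]{Lipman}.

Thus $Z$ is a K3 surface with rational double points. The quotient of such a surface by a vector field without fixed points and with $\partial^2=0$ resolves to a supersingular Enriques surface, whose canonical cover is the pullback of $Z$ \cite[\S3.2]{Matsumoto}. This is $X_{15}$. The map $\tau$ induces a birational transformation of it, hence an automorphism.

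For $X_{17}$, let $\zeta$ have order $17$. Take $\varepsilon=\zeta^{-5}$, so that $\kappa_i=\zeta^{-2i}$, and take $d=0$. With unknowns $u,v$, define $a_i$ and $h_i$ by
\begin{align*}
a(T)&=\textstyle\sum a_iT^i=(T+1)(T+\zeta)(T+\zeta^2),\\
h(T)&=\textstyle\sum h_iT^i=(\zeta T+1)(\zeta^2T+1)(uT+v).
\end{align*}
Then $b=\zeta^2(1+\zeta^2)(u+v)$, and
\begin{gather*}
p_{01}=\zeta^2(1+\zeta),\qquad p_{02}=\zeta^{-1}(1+\zeta)^3,\qquad p_{03}=p_{12}=1+\zeta^{-3},\\
p_{13}=\zeta^{-5}(1+\zeta)^3,\qquad p_{23}=\zeta^{-6}(1+\zeta).
\end{gather*}
These satisfy $a_{i+1}p_{0,i+1}=\zeta^3a_ip_{i3}$, which is the second condition of \eqref{eq:shift}. For every $l$ we have $\sum_{m\neq l}\kappa_mq^l_{ij}=\kappa\, h(\zeta^{-1})^2=0$. So it suffices to impose the third condition for $(i,j)=(0,1)$ and $(1,2)$. With $c'=c\,p_{23}/\kappa$, these two equations read
\begin{align*}
(1+\zeta+\zeta^2+\zeta^{15})\,c'&=(\zeta^3+\zeta^9+\zeta^{12})u^2+(1+\zeta^{13})uv+\zeta^{13}v^2,\\
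(1+\zeta^{13}+\zeta^{14}+\zeta^{15})\,c'&=u^2+(1+\zeta^{13})uv+(\zeta+\zeta^4+\zeta^{10})v^2.
\end{align*}
Write them as $\beta_ic'=\psi_i(u,v)$ for $i=1,2$. Since $\beta_1+\beta_2=\zeta(1+\zeta)(1+\zeta^{12})\ne0$, the form $\beta_2\psi_1+\beta_1\psi_2$ has two distinct zeros in $\PP^1$, and each determines $c'$. Its value at $(1,1)$ is
\[
\zeta^{13}(1+\zeta)^7(1+\zeta^3)(1+\zeta^9)\neq0,
\]
so $b\ne0$ at both zeros. As $\psi_1$ and $\psi_2$ are not proportional, $c\ne0$ at one of them. We choose such a zero, and Lemma~\ref{lem:shift} applies.

We have $\sum q_i^3/\kappa_i=\kappa_3a(\zeta)^2=0$ and $\sum\kappa_mq_{ij}^3=0$, so the origin is the only singular point of $Z$. Near its image, $X_{17}=Z/\partial$ is the hypersurface $H_3=0$ in the coordinates $z_0+z_2$, $z_1+z_2$, $z_2^2$. The coefficient of the last coordinate is $\sum q_i^3=a(\zeta^{-2})\neq0$. Hence $X_{17}$ is smooth. Since $Z\to X_{17}$ is a non-trivial $\alpha_2$-torsor with $\omega_Z\cong\cO_Z$, the quotient has numerically trivial canonical class and holomorphic Euler characteristic $1$. It is therefore a supersingular Enriques surface with canonical cover $Z$. The automorphism induced by $\tau$ has $\alpha$ and $\chi$ of order $17$, so Proposition~\ref{prop:E} rules out case (E).
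\end{proof}

\subsection{The surfaces $X_{17}$ and $X_{15}$}

\begin{proposition}\label{prop:17}
The surface $X_{17}$ realizes $1.28063$, $1.35999$, $1.52306$ and $1.54719$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:R}, we have $M=D_{12}$ and $\bE=\bE_{17}\oplus M^\sharp$. Exactly one class $\rho\in M^\sharp$ contains a vector of square $-1$, so $\Delta_X=\{\rho\}$. Thus $\overline\Gamma_X$ contains the reflection in $\rho$ and an element of order $17$ fixing $\rho$.

For the four numbers, $P(1)=-1$ and $n=P(-1)$ is prime. In the following table, $a$ is a unit whose sign alternates on the roots of $Q$ in $(-2,2)$.
\[
\begin{array}{c|l|c|l|c}
\lambda&Q&n&\text{roots in }(-2,2)&a\\ \hline
1.28063&t^4-4t^2-t+1&3&-1.76,\ -0.69,\ 0.40&t^2+t\\
1.35999&t^4-t^3-3t^2+t+1&11&-1.36,\ -0.48,\ 0.74&t^2+t\\
1.52306&t^4-t^3-5t^2+3t+5&3&-1.82,\ -0.85,\ 1.49&t^2-2\\
1.54719&t^4-2t^3-2t^2+3t+1&19&-1.19,\ -0.29,\ 1.29&t^2+t
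\end{array}
\]
For one choice of sign, $S=S(\pm a)$ has signature $(1,7)$, and $x$ acts as $-1$ on $S^\sharp=\Z/n$. Let $C$ be the lattice with basis $r,e$, where $r^2=-2$, $r\cdot e=1$ and $e^2=-(n+1)/2$. Equip it with minus the reflection in $r$, which acts as $-1$ on $C^\sharp=\Z/n$. By Milgram's formula, $S^\sharp$ and $C^\sharp$ are anti-isometric. Gluing gives $g\in W_E$ of spectral radius $\lambda$.

The element $\bar g$ is the product of an element of order $17$ with the reflection in $\bar r$, a vector of its anisotropic fixed plane. After conjugation, $\bar g\in\overline\Gamma_X$ and $\bar r=\rho$. No separating root has class $\rho$, by Lemma~\ref{lem:moments}. The only roots of $C$ with class $\rho$ are $\pm r$. Apply Lemma~\ref{lem:realize} with $c=r$.
\end{proof}

\begin{proposition}\label{prop:15}
The surface $X_{15}$ realizes $1.40126$ and $1.53292$.
\end{proposition}
\begin{proof}
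By Proposition~\ref{prop:R}, we have $M=3D_4$ and $\bE=\bE_5\oplus\Pi_1\oplus\Pi_2\oplus\Pi_3$. The $\Pi_i$ are anisotropic planes, permuted cyclically by the automorphism, and $\Delta_X$ consists of their non-zero vectors. So $\overline\Gamma_X$ contains $\Z/5\times(\mathfrak S_3\wr\Z/3)$.

For $\lambda=1.40126$, take $S=S(t^2+t)$. It has signature $(1,5)$, and $x$ acts with order $3$ on $S^\sharp=\F_4$. Let $C=D_4$, let $T$ be a diagram automorphism of order $3$, and let $s_e$ be the reflection in the central root $e$. Gluing $x$ to $-Ts_e$ gives $g\in W_E$ with characteristic polynomial $P\Phi_6\Phi_1\Phi_2$.

Let $\Lambda$ be the summand of $E\otimes\Z_2$ lifting $\bE_3$. The operator $g+g^{-1}-1$ vanishes on $\Lambda\cap (C\otimes\Z_2)$. It is divisible by $4$ on $\Lambda\cap(S\otimes\Z_2)$, because $Q(1)=-4$. These two sublattices generate a lattice containing $2\Lambda$, so $\Phi_3(g)$ kills $\bE_3$. Hence $\bE_3$ is a hermitian plane over $\F_4$, and thus an orthogonal sum of two invariant anisotropic $\F_2$-planes. The plane $\bE_1$ is the reduction of the lattice $A_2$ fixed by $T$.

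After conjugation, these three planes are the $\Pi_i$, and $\bar g\in\Z/5\times\mathfrak S_3^3$. By Lemma~\ref{lem:moments}, with $j=2$ for the plane $\bE_1$, no separating root has class in $\Delta_X$. A root of $C$ outside $A_2$ has non-zero components in both $\bE_1$ and $\bE_3$, so its class is not in $\Delta_X$. Apply Lemma~\ref{lem:realize} with $c=e$.

For $\lambda=1.53292$, take $g$ as in (F2). After conjugation, $\bar g$ is an element of order $45$ of $\overline\Gamma_X$ permuting the $\Pi_i$ cyclically. Suppose that $r$ is a separating root with $\bar r\in\Delta_X$. Then $c_j$ is even for $3\nmid j$, and $c_3$ is odd. So
\[
\int t\,d\mu=c_1=0,\qquad\int t^2d\mu\leq4,\qquad\int t^3d\mu=c_3.
\]
The roots of $Q=t^5-t^4-6t^3+4t^2+8t-1$ lie in $(-2,-1)\cup(0,\frac18)\cup(\frac74,\frac{11}5)$. The cubics $(t+2)(t-\frac18)(t-\frac74)$ and $(\frac{11}5-t)(t+1)^2$ are positive there. Integrating them gives $-1<c_3<3$, so $c_3=1$.

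Now $y=\Phi_9(g)r$ lies in $2E$. From $8\mid y^2$ we get $c_6\equiv3\pmod 4$, and from $4\mid y\cdot gy$ we get $c_5+c_7\equiv0\pmod4$. But $r\cdot g^{-3}P(g)r=0$ gives
\[
c_5+c_7=c_6+2c_5+c_1-c_3\equiv2\pmod 4.
\]
So there is no such root, and Lemma~\ref{lem:realize} applies.
\end{proof}

\subsection{A double octic}

\begin{proposition}\label{prop:21}
The surface $X_0\subset\PP(1,1,1,4)$ given by
\[
w^2=x^7y+xy^7+xz^7
\]
is birational to a supersingular Enriques surface $X_{21}$, which realizes $1.55603$.
\end{proposition}
\begin{proof}
The surface $X_0$ has seven points of type $A_1$ over $x=0$, $y^7=z^7$. Its only other singularities are the three points over $z=0$, $x^3=y^3$, where it is formally $w^2=u^3+z^7$. Let $F_1,F_2,F_3$ be the cuspidal curves over these three points in the minimal resolution. The function $z$ has order $1$ along each $F_i$. Since $\omega_{X_0}=\cO(1)$, the strict transform of the integral curve $z=0$ is a canonical divisor, of square $2-3=-1$. It is therefore a $(-1)$-curve. Contracting it gives a surface $X=X_{21}$ with $K_X=0$ and holomorphic Euler characteristic $4-3=1$. Being birational to a purely inseparable cover of $\PP^2$, it is simply connected. So $X$ is a supersingular Enriques surface.

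Let $\omega$ and $\zeta$ have orders $3$ and $7$, and put $\sigma(x:y:z:w)=(\omega x:y:\zeta z:\omega^2w)$. From its action on the exceptional curves, $\sigma^*$ has characteristic polynomial $\Phi_7\Phi_3\Phi_1^2$. It multiplies the $2$-form by $\zeta^2\omega^{-1}$, so $\alpha$ has order $21$ and $\chi$ has order $7$. Hence we are in case (N). By Lemma~\ref{lem:local}(2), all singular points of the normalization lie over $A$.

The lattice fixed by $\sigma^3$ is hyperbolic of rank $4$, so it contains no $D_4$. Thus $A$ is supported on a chain. Its components lie in the hyperbolic lattice of rank $2$ fixed by $\sigma$, so $A$ is irreducible. By Lemma~\ref{lem:curves}, every other $(-2)$-curve $R$ satisfies $R\cdot A=1$ and $\bar R\in I$. As $I_3=0$, we obtain
\[
\Delta_X\subseteq I_7\oplus\bE_1,\qquad q|_{I_7}=0 .
\]

For $\lambda=1.55603$, take $S=S(t^2-1)$. It has signature $(1,5)$, and $x$ acts with order $3$ on $S^\sharp=\F_{25}$. Let $C$ be an even overlattice of index $3$ of $A_2\oplus A_2(5)$. Equip it with the identity on the first summand and a rotation of order $3$ on the second. The roots of $C$ are those of $A_2$. Both discriminant forms are hermitian lines over $\F_{25}$, so gluing gives $g\in W_E$. Since $\bar g$ has odd order and characteristic polynomial $\Phi_7\Phi_3\Phi_1^2$, we may assume that $\bar g=\overline{\sigma^*}$. By Lemma~\ref{lem:realize}, with $c$ a root of $A_2$, it remains to exclude a separating root $r$ with $\bar r\in I_7\oplus\bE_1$.

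For such a root all $c_j$ are even, so $c_1=0$ and $c_2\in\{0,2\}$. The component of $r$ in $A_2^*$ is non-zero since $q(\bar r)=1$, so it has square $-2/3$. The component in $A_2(5)^*$ is divisible by $2$, so it has square $0$ or $-8/15$. The first value is impossible, as squares in $S^*$ lie in $\frac15\Z$. Thus $\mu$ has mass $1/3$ at $t=2$ and mass $4/15$ at $t=-1$. Its remaining part $\mu_S$ has mass $2/5$ and satisfies
\[
\int(t+1)\,d\mu_S=c_1=0,\qquad\int(t+1)^2d\mu_S=c_2 .
\]
In particular $c_2>0$. Integrating $(t+2)(\frac{11}5-t)$, which is positive at the roots of $Q$, gives $c_2<32/25$. This is a contradiction.
\end{proof}

\section{Non-existence}\label{sec:nonexistence}

Until the proof of Corollary~\ref{cor:all}, we assume that $\operatorname{char}(k)=2$ and $g=\sigma^*$.

\begin{proposition}\label{prop:five}
The numbers $1.26123$, $1.35098$, $1.42500$, $1.43100$ and $1.45798$ do not occur.
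\end{proposition}
\begin{proof}
Case (E) is excluded by Proposition~\ref{prop:E}. In case (N), parts (1) and (2) of Proposition~\ref{prop:N} leave only $1.42500$. Then $C$ has rank $2$, and its determinant is $|P(1)P(-1)|=7$ up to squares. So $C\not\cong A_2$, and $A$ is irreducible. But $\dim I=4$ forces $I\subseteq\bE_{15}$, which is orthogonal to $A$. This contradicts Proposition~\ref{prop:N}(3).

In case (R) we use Proposition~\ref{prop:R}. If $\bE_{17}\neq0$, then $\chi$ has order $17$ and $M=D_{12}$, so $\bE_3=0$. This excludes $1.26123$ and $1.43100$. The characteristic polynomial modulo $2$ of a permutation of twelve letters is divisible neither by $\Phi_{15}$ nor by $\Phi_3^2\Phi_7$. This excludes $1.42500$ and $1.35098$.

For $1.45798$, some orbit of exceptional curves has length $9$, so the singularities are $12A_1$ or $3D_4^0$. In the first case $\bE_3\cong M_3^\sharp\ne0$. Then $g$ has characteristic polynomial $P\Phi_3$ or $P\Phi_6$, which contradicts (F1) because $P(1)=-2$. In the second case $M^\sharp\cong\bE_9$, so $\bE_1\cong N_1^\sharp$, and $\bar g$ is trivial on $\bE_1$ by semisimplicity. Hence $g-1$ is divisible by $2$ on a summand of rank $2$ of $S\otimes\Z_2$. This gives $4\mid P(1)$, a contradiction.
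\end{proof}

\begin{proposition}\label{prop:last}
The number $1.50613$ does not occur.
\end{proposition}
\begin{proof}
Case (E) is excluded by Proposition~\ref{prop:E}. In $O$, let $\mathfrak p=(t+1)$. Then $(2)=\mathfrak p^3$ and $(\Phi_3)=(\Phi_6)=\mathfrak p$. The elements $\Phi_1$ and $\Phi_4$ are units, and $\Phi_2$ has norm $5$. Let $\nu$ be the endomorphism $\Phi_3(g)$ of $\bE_3$. Since $S/2S\subseteq\bE_3$, we have $\nu^2\ne0$.

In both remaining cases, we will see that the characteristic polynomial of $g|_C$ has only factors of degree at most $2$, with at most one of them equal to $\Phi_3$ or $\Phi_6$. As $S^\sharp\cong C^\sharp$, this gives $S=S(a)$ with $(a)=(1)$ or $\mathfrak p$. Apply Lemma~\ref{lem:sextic} with $m=2$, $y=(t+1)^2$, and $b=t^2-t$ or $t^2-1$, respectively. We obtain a separating vector $s\in S$ with
\[
s^2=-4,\qquad 0\neq\bar s\in\ker\nu\cap\im\nu .
\]

\emph{Case \textup{(R)}.} Since $\nu^2\ne0$ on $\bE_3\cong M_3^\sharp$, the exceptional curves form one cycle $e_0,\dots,e_{11}$. So the singularities are $12A_1$, $\chi=1$, and $M^\sharp$ is the even weight subspace of $\F_2^{12}$ modulo $\sum e_i$. The module $\bE_3$ is free of rank one over $\Lambda=\F_2[x]/(\Phi_3^4)$, generated by $e=e_0+e_4$. By Proposition~\ref{prop:R}(4), all $x^ie$ lie in $\Delta_X$.

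The characteristic polynomial of $g|_C$ is therefore $\Phi\Psi$, with $\Phi\in\{\Phi_3,\Phi_6\}$ and $\Psi\equiv\Phi_1^2\pmod2$. Let $C'$ and $C''$ be the kernels of $\Phi(g)$ and $\Psi(g)$. The summand of $E\otimes\Z_2$ lifting $\bE_3$ is a cyclic module, so $S$ and $C'$ are glued at $2$ along $O/\mathfrak p=\F_4$. Hence $(a)=\mathfrak p$. The only other gluing of $C'$ is with $C''$, along a group of order $3$. So $C'\cong A_2(2)$ and $\det C''=15$. Of the two even definite binary lattices of determinant $15$, only
\[
C''=\begin{pmatrix}-4&1\\1&-4\end{pmatrix}
\]
has the discriminant form at $3$ required by this gluing.

Suppose that $\Phi=\Phi_6$. Then $g=-1$ on $C''^\sharp$, hence on $C''$, and $\bar g$ is trivial on $\bE_1$. On the other hand, the $12$-cycle moves some class $d\in M_1^\sharp$. Lift it to $y'+d\in N^*$ with $\bar y\in\bE_1$. By Proposition~\ref{prop:R}(2), $(\tau^*-1)(y'+d)$ lies in $N$. Its first component lies in $L$, so $(\tau^*-1)d\in M$, a contradiction. Thus $\Phi=\Phi_3$.

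The vector $s/2$ is non-zero in $S^\sharp$. So there is $c\in C'$ with $c^2=-4$ such that $r_\pm=(s\pm c)/2$ lie in $E$. They are separating roots. For $j=0,1,2,3$, the numbers $-s\cdot g^js$ are $4,2,2,4$, and so the numbers $-r_\pm\cdot g^jr_\pm$ are $2,0,0,2$.

The ring $\Lambda$ is \'etale of degree $2$ over $\F_2[t]/(t+1)^4$. Hence $q$ comes from a unimodular hermitian form $h$ on $\bE_3$, and $h(y,y)$ is determined by $q(y)$ and the $y\cdot g^jy$ for $1\le j\le3$. These values are $1,0,0,0$ for both $e$ and $\bar r_\pm$. So $\bar r_\pm=u_\pm e$ with $u_\pm$ of norm one. The group of elements of norm one has order $192/8=24$, and it contains $\langle x\rangle$ with index $2$. As $\bar c$ is non-zero and killed by $\nu$, the element $u_+/u_--1$ generates $\Phi_3^3\Lambda$. No $x^i-1$ generates this ideal. Therefore one of $u_\pm$ is a power of $x$. The corresponding separating root has class in $\Delta_X$, which contradicts Proposition~\ref{prop:R}(4).

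\emph{Case \textup{(N)}.} Here $g$ fixes $A\in C$, so the vector $s$ exists. Since $5\mid\det C$, the support of $A$ is not of type $D_4$. So $A$ is a reduced chain, and $g^2$ fixes its components. We have $s'\in N_D$, and $\varphi(s')\neq0$ by \eqref{eq:RR}. As $\Phi_3(\tau^*)s'\in L\cap N_D$, Proposition~\ref{prop:N}(2) gives $\Phi_3(\chi)=0$. We claim:
\begin{itemize}
\item[(i)] $\bar s\notin\nu(I_3)$;
\item[(ii)] if no singular point of the normalization lies over $A$, then $\bar s\notin\nu((I^\perp)_3)$.
\end{itemize}
Suppose that $\bar s=\nu\bar y$. Since $g^2-1$ is invertible on $\bE_3$, we can lift $\bar y$ to an element $y'+d\in(\tau^{*2}-1)N$, with $d=0$ in (i). This element lies in $N_D$. The difference $s'-\Phi_3(\tau^*)(y'+d)$ lies in $L\cap N_D$ in (i), and in $(L\cap N_D)\oplus M$ in (ii). In (ii), $\varphi$ kills $M_0$, and hence $M$, because $[M:M_0]\leq2$ and $\chi\neq1$. In both cases $\varphi(s')=0$, which proves the claim.

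Suppose that $\dim\bE_3=8$. Then $I_3$ is Lagrangian in $\bE_3$, and $\nu$ has Jordan type $(4)$ or $(3,1)$ over $\F_4$. In either case $\ker\nu\cap\im\nu$ is a line over $\F_4$, and $\ker\nu$ contains no Lagrangian subspace. So $\nu(I_3)$ is non-zero and contains $\bar s$, contrary to (i).

Hence $\bE_3=S/2S$ and $(a)=(1)$. Then $C\cong A_4$ and $g|_C\in-\mathfrak S_5$. In particular, $g$ does not fix two roots with product $1$. Moreover, $I_3=\ker\nu$ and $(I^\perp)_3=\ker\nu^2$. So $g^2$ has no non-zero fixed vector in $I^\perp/I$, and by (ii) some singular point lies over $A$. We distinguish three cases.

If $A$ has an interior component $R$, then $R\cdot A=0$. By Lemma~\ref{lem:curves}, $\bar R\in I^\perp\setminus I$. This is impossible, as $g^2$ fixes $R$.

If $A=R_1+R_2$, then $g$ exchanges the two curves. By Lemma~\ref{lem:curves}(3), their pullbacks are non-reduced. So $\bar R_1,\bar R_2$ lie in $I^\perp$, hence in $I$. This contradicts $R_1\cdot R_2=1$.

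Finally, let $A$ be irreducible. The plane $I_1\subseteq A_4/2A_4$ is isotropic for the bilinear form, so it is spanned by the classes of two orthogonal roots $r_1,r_2$. By Proposition~\ref{prop:N}(1), we can choose their signs so that $r_i\cdot A=1$. Then $g$ permutes $r_1,r_2$ and fixes neither. So $y=r_1-r_2$ satisfies $gy=-y$ and $y'\in N_D$. As $\chi\ne1$, we get $\varphi(y')=0$. By \eqref{eq:RR}, $y$ or $-y$ is effective, which contradicts $gy=-y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
By Section~\ref{sec:lattices}, only the numbers in Table~\ref{table} can occur. Propositions~\ref{prop:31}, \ref{prop:17}, \ref{prop:15} and~\ref{prop:21} realize twelve of them. Propositions~\ref{prop:five} and~\ref{prop:last} exclude the other six.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Claim (1) is Proposition~\ref{prop:31}. For the other values, Proposition~\ref{prop:E} excludes case (E). In (2) and (3), Proposition~\ref{prop:N}(1) excludes case (N). For $1.40126$ this uses that, by (F1), the characteristic polynomial of $g|_C$ is none of $\Phi_5$, $\Phi_8$, $\Phi_{10}$, $\Phi_3\Phi_6$.

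In (2), Proposition~\ref{prop:R} shows that $\chi$ has order $17$, $M=D_{12}$ and $N^\sharp\cong\bE_{17}$, as required. For $\lambda=1.53292$, there is an orbit of nine exceptional curves, so $M_5^\sharp=0$. Hence $\chi$ has order $5$, $M=3D_4$ and $N^\sharp\cong\bE_5$.

Let $\lambda=1.40126$ and $\mathfrak p=(t+1)$. The possible minimal polynomials of $g|_C$ generate divisors of $\mathfrak p^2$ in $O$. There is no even unimodular lattice of signature $(1,5)$, so $(a)$ is neither $(1)$ nor $\mathfrak p^2$. Thus $(a)=\mathfrak p$. Lemma~\ref{lem:sextic}, with $m=1$, $b=t^2-1$ and $y=t+1$, gives a separating root $r$ with $\bar r\in\bE_5$. Suppose that $\chi$ does not have order $5$. Then $\bE_5\cong M_5^\sharp$ is the even weight space on an orbit of five points of type $A_1$. As $q(\bar r)=1$, the vector $\bar r$ has weight $2$, contrary to Proposition~\ref{prop:R}(4). So $\chi$ has order $5$, and $M^\sharp$ contains the non-degenerate alternating space $\bE_5^\perp$ of dimension $6$. Of the four configurations in Proposition~\ref{prop:R}(1), this leaves only $3D_4^0$. Again $N^\sharp\cong\bE_5$, which proves (3).

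Let $\lambda=1.55603$. By (F1), the characteristic polynomial of $g|_C$ is none of $\Phi_5$, $\Phi_8$, $\Phi_{10}$, $\Phi_3\Phi_4$. The elements $\Phi_1,\Phi_2,\Phi_6$ are units, while $(\Phi_4)=(\Phi_{12})=(t)$ and $(\Phi_3)=(t+1)$. As before $(a)\neq(1)$, so $(a)=(t)$ or $(t+1)$. Lemma~\ref{lem:sextic}, with $m=y=1$ and $b=t^2-t$ or $t^2-t-2$, gives a separating root $r\in S$ with $r\cdot gr=0$. In case (R), $\bE_7$ would be the even weight space on an orbit of seven points of type $A_1$, and $\bar r$ would have weight $2$ or $6$. Weight $6$ makes $r\cdot gr$ odd, and weight $2$ contradicts Proposition~\ref{prop:R}(4). This proves (4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Let $\operatorname{char}(k)\neq2$. We argue as in \cite{Oguiso,MOR} and \cite[\S3]{MMV}. Let $T$ be the orthogonal complement of $\pi^*\Num(X)$ in the second $2$-adic cohomology of the K3 cover. It has rank $12$, and $T^\sharp\cong\bE$. The eigenvalues on $T$ of a lift of $\sigma$ are roots of unity \cite[Corollary 1.2]{ES}, and their characteristic polynomial is rational by the Lefschetz formula. A cyclotomic polynomial of index divisible by $17$ or $31$ has degree greater than $12$. So $\bar g$ has no eigenvalue of order $17$ or $31$.

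Hence no row of Table~\ref{table} involving $f_{17}$ or $f_{31}$ occurs outside characteristic $2$. Both claims now follow from Theorem~\ref{thm:spectrum}. The isometries in (2) exist by (F2), since $P(1)=-1$ and $P(-1)=1$ for both numbers.
\end{proof}

\end{document}
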